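\documentclass[11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\usepackage[left=2.4cm, right=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\providecommand{\DD}{\mathsf{D}}
\providecommand{\ZZ}{\mathbb{Z}}
\newcommand{\itv}[2]{\llbracket #1,#2 \rrbracket}

\begin{document}
\title[The Davenport constant of a set of integers]{The Davenport constant of a set of integers:\\ the threshold for $\mathsf{D}=\chi$ and the structure of long sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girard and Plagne proved that the Davenport constant of $X=\itv{-m}{M}$ equals $\chi(X)$, the largest length of a minimal zero-sum sequence over $X$ taking only two values.
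We show that $\DD(X)=\chi(X)$ for an arbitrary set $X\subseteq\itv{-m}{M}$ with elements of both signs as soon as $\DD(X)$ exceeds either $\max(m,M)$ or $\frac35(m+M)$, and that every longest sequence then takes only two values.
Both bounds are sharp. In particular, this solves the inverse problem for every interval.
These results come from a classification of the minimal zero-sum sequences over $\itv{-m}{M}$ of length greater than $(m+M)/2+1$, which is an analogue over $\ZZ$ of the theorem of Savchev--Chen and Yuan. This length is also sharp.
\end{abstract}

\subjclass[2020]{Primary: 11B75; Secondary: 11B30, 11P70}
\keywords{Davenport constant, index of a sequence, inverse theorem, minimal zero-sum sequence}

\maketitle

\section{Introduction}

A {\em sequence} over a set $X\subseteq\ZZ$ is a finite unordered list $S=s_1\cdots s_n$ of elements of $X$, with exponents indicating repetitions.
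Its length is $|S|=n$ and its sum is denoted by $\sigma(S)$.
A non-empty sequence is a {\em minimal zero-sum sequence} if its sum vanishes while that of no non-empty proper subsequence does.
The largest length of such a sequence over $X$ is the {\em Davenport constant} $\DD(X)$.

Suppose that $X\subseteq\itv{-m}{M}=\{-m,\dots,M\}$ has elements of both signs.
Sequences taking two values, and a bound going back to Lambert \cite{Lambert}, give
\begin{equation}
\label{basic}
\chi(X)\leq \DD(X)\leq m+M,\qquad\text{where}\quad
\chi(X)=\max_{\substack{a,\,-b\,\in X\\ a,b>0}}\ \frac{a+b}{\gcd(a,b)};
\end{equation}
see Plagne and Tringali \cite{PT}.
Long sequences over intervals were studied by Deng and Zeng \cite{DZ,ZD}.
As reported in \cite{GP}, they conjectured that $\DD=\chi$ for $X=\itv{-m}{M}$, proved it when $\DD(X)\geq m+M-\sqrt{\min(m,M)+5}+3$, and deduced that there are only finitely many exceptions.
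Girard and Plagne \cite{GP} settled the conjecture by combining this criterion with estimates for the Jacobsthal function and a study of small cases. Their theorem reads
\begin{equation}
\label{GPthm}
\DD(\itv{-m}{M})=\chi(\itv{-m}{M})=m+M-\rho(m,M),
\end{equation}
where $\rho(m,M)$ is the least value of $t_1+t_2$ over the integers $t_1,t_2\geq0$ with $\gcd(M-t_1,m-t_2)=1$.
For the inverse problem, the recent account \cite{GP2} lists as known the cases $\rho(m,M)=0$ \cite{PT} and $\rho(m,M)=1$ \cite{GP}.

We show that the equality $\DD=\chi$ does not depend on $X$ being an interval, nor on $\DD(X)$ being close to $m+M$.
For $1\leq m\leq M$, let
$$
\tau(m,M)=\min\left\{M,\ \ \frac35(m+M),\ \ \max\left(\frac{m+M}{2},\frac{3M}{5}\right)+6\right\}.
$$
Here is our main result.

\begin{theorem}
\label{main}
Let $1\leq m\leq M$ and let $X$ be any subset of $\itv{-m}{M}$ with elements of both signs. If $\DD(X)>\tau(m,M)$, then
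$$
\DD(X)=\chi(X),
$$
and the minimal zero-sum sequences of maximal length over $X$ are exactly the sequences $a^b\cdot(-b)^a$, where $a$ and $b$ are coprime positive integers such that $a,-b\in X$ and $a+b=\chi(X)$.
\end{theorem}

By \eqref{basic}, the equality $\DD(X)=\chi(X)$ therefore holds whenever $\chi(X)\geq\tau(m,M)$, a condition which a single pair of elements of $X$ can ensure.
Neither of the first two terms in $\tau$ can be decreased by $1$, and $\tau(m,M)$ is asymptotically the best possible threshold throughout the range $6\leq m\leq M$.

The pair $(M,-1)$ gives $\chi(\itv{-m}{M})\geq M+1$.
Thus we recover \eqref{GPthm} without any estimate on $\rho$, and obtain the corresponding inverse theorem in all cases.

\begin{corollary}
For all positive integers $m$ and $M$, the minimal zero-sum sequences of maximal length over $\itv{-m}{M}$ are exactly the sequences $a^b\cdot(-b)^a$ with $1\leq a\leq M$, $1\leq b\leq m$, $\gcd(a,b)=1$ and $a+b=m+M-\rho(m,M)$.
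\end{corollary}

Theorem \ref{main} will be deduced from a description of all long sequences, modelled on the case of cyclic groups.
A minimal zero-sum sequence $t_1\cdots t_p$ modulo $b$ has {\em index one} if, for some $k$ coprime to $b$, the least positive residues of $kt_1,\dots,kt_p$ add up to $b$.
We shall use the following theorem of Savchev and Chen \cite[Section 5]{SC} and Yuan \cite{Yuan}; the small moduli are in \cite{CFS}.

\begin{theorem}
\label{SCY}
If a minimal zero-sum sequence modulo $b$ does not have index one, then $b\geq6$ and its length is at most $\lfloor b/2\rfloor+1$.
\end{theorem}

We say that $S$ is a {\em contraction} of $S'$ if it is obtained by partitioning $S'$ into non-empty blocks and replacing each block by its sum.
Contractions of minimal zero-sum sequences are again minimal zero-sum sequences.
This operation appears in \cite{SST}, and Sissokho \cite{Sis} raised the problem of describing the sequences which are maximal for the associated order.
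We prove the following classification.

\begin{theorem}
\label{structure}
Let $1\leq m<M$ and let $S$ be a zero-sum sequence over $\itv{-m}{M}$ such that
$$
|S|>\frac{m+M}{2}+1.
$$
Then $S$ is minimal if and only if one of the following statements holds:

i) $S$ is a contraction of $a^b\cdot(-b)^a$, where $a$ and $b$ are coprime positive integers and both $a$ and $-b$ are elements of $S$,

ii) $S$ has an element $-b\leq-6$ which divides all its negative elements, and $S$ has exactly $\lfloor b/2\rfloor+1$ positive elements, which form modulo $b$ a minimal zero-sum sequence not of index one.
\smallskip

In case ii), one has $|S|\leq M$ and $|S|\leq\frac23(m+M)$.
\end{theorem}

The assumption $m<M$ costs nothing, because a minimal zero-sum sequence of length at least $3$ cannot contain both $M$ and $-M$.
In particular, every minimal zero-sum sequence over $\itv{-M}{M}$ of length greater than $M$ is as in i).
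The sequences modulo $b$ which occur in ii) were studied by Xia and Yuan \cite{XY}.

The main work lies in the next statement.
A {\em decomposition} of an element $s$ of $S$ is a subsequence of $S$ of length at least $2$ and of sum $s$.

\begin{proposition}
\label{key}
Let $1\leq m<M$ and let $S$ be a minimal zero-sum sequence over $\itv{-m}{M}$.
If every negative element of $S$ has a decomposition, then $2|S|\leq m+M+2$.
\end{proposition}

The classical proof of the upper bound in \eqref{basic}, refined in \cite{GP}, orders $S$ so that its partial sums stay in a short interval.
We fit two disjoint families of partial sums into an interval of the same size.
To do so we cut $S$ into three parts, by means of a longest decomposition of one element.
Adding up numbers of subsums over disjoint parts is a familiar device in cyclic groups \cite{BEN}, as is the passage to sequences in which no element can be split \cite{Gao,XY}, which we use in Section \ref{secstructure}.

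Section \ref{secexamples} contains the examples showing that our bounds are sharp.
Three counting lemmas are established in Section \ref{seccount} and applied in Section \ref{seckey} to prove Proposition \ref{key}.
Theorems \ref{structure} and \ref{main} are proved in Sections \ref{secstructure} and \ref{secmain}.
The only external results we use are \eqref{basic} and Theorem \ref{SCY}. Throughout, we write
$$
N=m+M.
$$

\section{Optimality of the bounds}
\label{secexamples}

Let $M$ be a multiple of $30$ and let $0<m<M$ satisfy $m\equiv8\pmod{10}$ and $\gcd(m,M)=2$. Consider
$$
X_1=\{-m,-(m-3),-3,M\},\qquad S_1=M^{m/2}\cdot(-m)^{M/2-1}\cdot(-(m-3))\cdot(-3).
$$
A zero-sum subsequence of $S_1$ contains both odd elements or neither, and merging these two gives the minimal zero-sum sequence $M^{m/2}\cdot(-m)^{M/2}$. So $S_1$ is minimal.
As $3$ divides $M$ and $5$ divides $\gcd(m-3,M)$, we get
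$$
\chi(X_1)=\frac N2<\frac N2+1=|S_1|\leq\DD(X_1).
$$
The sequence $S_1$ does not satisfy i), which would force $|S_1|\leq\chi(X_1)$, nor ii), since it contains $-3$.
Hence the length in Theorem \ref{structure} is sharp.
Taking $m=M-2$ shows that the term $M$ in $\tau$ is sharp.

Next, $1\cdot3\cdot4^2$ is a minimal zero-sum sequence modulo $6$ which is not of index one. For $k\geq0$, let
$$
X_2=\{-6,\,18k+1,\,30k+9,\,30k+10\},\qquad S_2=(18k+1)\cdot(30k+9)\cdot(30k+10)^2\cdot(-6)^{18k+5}.
$$
Then $S_2$ is a minimal zero-sum sequence and, with $N=30k+16$,
$$
\chi(X_2)=\max(18k+7,15k+8)<18k+9=\left\lfloor\frac{3N}5\right\rfloor=|S_2|\leq\DD(X_2).
$$
So the second term in $\tau$ is sharp too.
Similarly, if $M\equiv4\pmod 6$ and $M\geq10$, the sequence $(M-3)\cdot(M-1)\cdot M^2\cdot(-6)^{2(M-1)/3}$ satisfies ii) and has length $\lfloor\frac23(M+6)\rfloor$.

Finally, let $6\leq m\leq M$ be arbitrary, with $M\to\infty$.
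The interval $\itv{-m}{M}$ contains a set of type $X_2$ with $\DD\geq3M/5-O(1)$.
If $m\geq M/5$, it also contains a set of type $X_1$ with $\DD\geq N/2-o(M)$.
Indeed, take $M'=30\lfloor M/30\rfloor$ and $m'=2t<\min(m,M')$, where $t=m/2-o(M)$ is a prime congruent to $4$ modulo $5$ and not dividing $M'$; the prime number theorem in arithmetic progressions provides such a $t$.
In all cases, some $X\subseteq\itv{-m}{M}$ satisfies $\DD(X)\neq\chi(X)$ and $\DD(X)\geq(1-o(1))\tau(m,M)$.

\section{Counting subsums in an interval}
\label{seccount}

In this section and the next, $1\leq m<M$ and $S$ is a minimal zero-sum sequence over $\itv{-m}{M}$.
We regard the elements of $S$ as labelled, so that subsequences can be handled as subsets, and a product of subsequences denotes a disjoint union.
We write $\Sigma(T)$ for the set of the sums of all subsequences of $T$, the empty one included.
Minimality gives
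\begin{equation}
\label{nested}
\sigma(T)\neq\sigma(T')\quad\text{whenever } T\subsetneq T'\subseteq S \text{ and } (T,T')\neq(\emptyset,S).
\end{equation}

Let $W=\itv{w_-}{w_+}$ be an interval of cardinality $N-1$ or $N$, so that $|W|\geq2m$.
An integer $x$ is {\em blocked} if $x+M>w_+$ and $x-m<w_-$.
If $|W|=N$, no integer is blocked.
If $W=\itv{\omega-m+1}{\omega+M-1}$, the only blocked integer is $\omega$.

\begin{lemma}
\label{ladder}
Let $Pz$ be a proper subsequence of $S$, where $z=-c$ is negative and $z\notin\Sigma(P)$.
Let $t$ be an integer such that $t$, $t-c$, $t+\sigma(P)$ and $t+\sigma(P)-c$ lie in $W$, and such that $t+\Sigma(Pz)$ contains no blocked integer. Then
$$
\big|(t+\Sigma(Pz))\cap W\big|\geq2|P|+2.
$$
\end{lemma}

\begin{proof}
We build two increasing chains $(T_k)$ and $(T'_k)$ of subsequences of $P$, with $|T_k|=|T'_k|=k$ for $0\leq k\leq|P|$, such that all the integers
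\begin{equation}
\label{twochains}
t+\sigma(T_k)\quad\text{and}\quad t+\sigma(T'_k)-c
\end{equation}
lie in $W$. Start from $T_0=T'_0=\emptyset$.
Suppose that $T_k=T'_k=T\neq P$, and put $x=t+\sigma(T)$, so that $x,x-c\in W$.
If some $s\in P\setminus T$ is such that $x+s$ and $x+s-c$ lie in $W$, we append it to both chains.

Otherwise, $P\setminus T$ has elements of both signs, since if they all had the same sign then $x+s$ would lie between $x$ and $t+\sigma(P)$.
Choose $a>0$ and $-e<0$ in $P\setminus T$. Necessarily
\begin{equation}
\label{stuck}
x+a>w_+\quad\text{and}\quad x-c-e<w_-.
\end{equation}
We append these two elements in opposite orders:
$$
T_{k+1}=T\cdot(-e),\qquad T'_{k+1}=T\cdot a,\qquad T_{k+2}=T'_{k+2}=T\cdot a\cdot(-e).
$$
None of $x$, $x-c$ and $x-e$ is blocked, so \eqref{stuck} gives respectively $x-e\geq w_-$, $x-c+a\leq w_+$ and $x-e+a\leq w_+$.
Also $x+a-e-c\geq w_++1-2m\geq w_-$. Thus the four new integers lie in $W$.
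Moreover \eqref{stuck} gives $a+c+e>|W|\geq2c$, whence
\begin{equation}
\label{diamond}
x-e\neq x-c+a.
\end{equation}

It remains to see that the integers \eqref{twochains} are distinct.
Within one chain, this follows from \eqref{nested}.
Suppose that $\sigma(T_i)=\sigma(T'_j)+z$.
The inclusion $T_i\subseteq T'_j$ would contradict \eqref{nested}, and $T'_j\subseteq T_i$ would give $z\in\Sigma(P)$.
The only incomparable pairs are the pairs $(T_{k+1},T'_{k+1})$ above, and these are excluded by \eqref{diamond}.
\end{proof}

The second lemma will tell us where to end one application of Lemma \ref{ladder} and begin the next.

\begin{lemma}
\label{cut}
Let $c,d\in\itv1m$ and let $x_0<\dots<x_r$, with $r\geq0$, be integers whose consecutive differences are at most $M$.
Assume that $x_0\leq w_+$, that $x_r-c-d\geq w_-$, and that none of the integers $x_j$ and $x_j-c$ is blocked.
Then there are indices $i$ and $i'\in\{i,i+1\}$ such that
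$$
x_i,\quad x_i-c,\quad x_{i'}-c,\quad x_{i'}-c-d
$$
lie in $W$. If $|W|=N$, then $x_i-d$ and $x_{i'}-d$ also lie in $W$, and either $i'=i$ or $x_{i'}-x_i>N-c-d$.
\end{lemma}

\begin{proof}
Let $i'$ be the least index with $x_{i'}-c-d\geq w_-$. If $x_{i'}\leq w_+$, take $i=i'$.
Otherwise $i'\geq1$ and we take $i=i'-1$, so that
$$
x_i\leq w_-+c+d-1\leq w_+<x_{i'}\leq x_i+M.
$$
As $x_i$ is not blocked, $x_i-m\geq w_-$.
As $x_i-c$ is not blocked and $x_i-c-m<w_-$, we have $x_{i'}-c\leq x_i-c+M\leq w_+$.
If $|W|=N$, the same argument applies with $d$ in place of $c$, and the displayed inequalities give $x_{i'}-x_i\geq N+1-c-d$.
\end{proof}

Consider now a partition
\begin{equation}
\label{partition}
S=(P_1y)\,J_1\,(P_2z)\,J_2\,(P_3u),
\end{equation}
where $y=-b$, $z=-c$ and $u=-d$ are negative elements and each of $J_1$ and $J_2$ is either empty or a single positive element.
Put $G_1=P_1yJ_1$, $G_2=G_1P_2zJ_2$ and
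$$
E_1=\Sigma(P_1y),\qquad E_2=\sigma(G_1)+\Sigma(P_2z),\qquad E_3=\sigma(G_2)+\Sigma(P_3u),\qquad E=E_1\cup E_2\cup E_3.
$$

\begin{lemma}
\label{three}
Assume that $y\notin\Sigma(P_1)$, $z\notin\Sigma(P_2)$ and $u\notin\Sigma(P_3)$, that $E$ contains no blocked integer, and that $W$ contains the integers
\begin{gather}
d,\quad 0,\quad -b,\label{W0}\\
\sigma(P_1),\quad\sigma(P_1)-b,\quad\sigma(G_1),\quad\sigma(G_1)-c,\label{W1}\\
\sigma(G_1P_2),\quad\sigma(G_1P_2)-c,\quad\sigma(G_2),\quad\sigma(G_2)-d.\label{W2}
\end{gather}
Then $|E\cap W|\geq2|S|-3-|J_1|-|J_2|$.
\end{lemma}

\begin{proof}
Since $\sigma(G_2P_3)=d$, Lemma \ref{ladder} applies to each of the three parts and gives $|E_j\cap W|\geq2|P_j|+2$.
These three bounds add up to $2(|S|-|J_1|-|J_2|)$.
For $j<j'$, each subsequence defining an element of $E_j$ is contained in each subsequence defining an element of $E_{j'}$.
So \eqref{nested} gives $|E_1\cap E_2|\leq1-|J_1|$, $|E_2\cap E_3|\leq1-|J_2|$ and $|E_1\cap E_3|\leq1$, and the bound follows.
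\end{proof}

\section{Proof of Proposition \ref{key}}
\label{seckey}

We may assume that $|S|\geq2$, so that $S$ has elements of both signs and does not contain $0$.
A decomposition of a negative element $s$ contains a negative element.
By \eqref{nested}, none of its proper subsequences has sum $s$; in particular it contains no copy of $s$.

Let $y=-b$ be a negative element of $S$ with $b$ as small as possible, and let $Y$ be a decomposition of $y$ of maximal length.
All negative elements of $Y$ are less than $-b$. Moreover,
\begin{equation}
\label{maximal}
\text{no element of $Y$ has a decomposition disjoint from $Y$,}
\end{equation}
since substituting it for that element would lengthen $Y$. There are two cases.

\subsection{The case where $Y$ takes at least two negative values}

Choose $z=-c$ and $u=-d$ in $Y$ with $b<d<c$. Put $P_1=Y\setminus\{z,u\}$ and $J_1=\emptyset$, so that $G_1=P_1y$, and let
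$$
\omega=\sigma(P_1z)=d-b,\qquad W=\itv{\omega-m+1}{\omega+M-1}.
$$
(Saving one unit on the size of $W$ in this way is in the spirit of \cite[Lemma 8]{GP}.)
The integers \eqref{W0} and \eqref{W1} are $\omega+b$, $\omega+b-d$, $\omega-d$, $\omega+c$, $\omega+c-b$ and $\omega-b$.
They lie in $W$ because $b<d<c\leq m<M$.

For every subsequence $V$ disjoint from $Yy$, we have
\begin{equation}
\label{avoid}
\sigma(G_1V)\neq\omega\quad\text{and}\quad\sigma(G_1Vz)\neq\omega.
\end{equation}
Indeed, $\sigma(G_1V)=\omega$ would mean that $\sigma(yV)=z$, which contradicts $b\neq c$ if $V$ is empty and \eqref{maximal} otherwise.
The second assertion follows from \eqref{nested}, as $P_1z\subsetneq G_1Vz$.

Write $S\setminus(Yy)=a_1\cdots a_r\cdot BC$, where the $a_j$ are positive, $C$ consists of copies of $-c$, and $B$ consists of negative elements different from $-c$.
Let $x_j=\sigma(G_1Ba_1\cdots a_j)$ for $0\leq j\leq r$.
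Then $x_0\leq\sigma(G_1)\leq w_+$ and $x_r-c-d=-\sigma(C)\geq0\geq w_-$.
In view of \eqref{avoid}, Lemma \ref{cut} applies and provides $i$ and $i'$. We complete the partition \eqref{partition} by
$$
P_2=Ba_1\cdots a_i,\qquad J_2=a_{i+1}\cdots a_{i'},\qquad P_3=Ca_{i'+1}\cdots a_r,
$$
so that the integers \eqref{W2} lie in $W$.

We have $y\notin\Sigma(P_1)$ because $P_1\subsetneq Y$.
Both $P_2$ and $P_3$ are disjoint from $Y$, the former contains no copy of $z$ and the latter no copy of $u$.
Hence $z\notin\Sigma(P_2)$ and $u\notin\Sigma(P_3)$, by \eqref{maximal}.

Let us check that $\omega\notin E$.
It is not in $E_2$ by \eqref{avoid}, and it is in neither $E_3$ nor $\Sigma(P_1)$ by \eqref{nested}.
If $\omega=\sigma(Vy)$ with $V\subseteq P_1$, then $(P_1\setminus V)z$ is a proper subsequence of $Y$ with sum $y$, which is impossible.

Lemma \ref{three} now yields
$$
2|S|-4\leq|E\cap W|\leq|W\setminus\{\omega\}|=N-2,
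$$
as required.

\subsection{The case where $Y$ takes only one negative value}

Let $z=-c$ be a negative element of $Y$, so that $c>b$, and let $U$ be a decomposition of $z$.
As $\sigma(U)<-b$, we can choose in $U$ a negative element $u=-d$ other than the labelled element $y$ (possibly $d=b$).
Since $U$ contains no copy of $-c$, all elements of $Y\cap U$ are positive, and so
\begin{equation}
\label{union}
\sigma(Y\cup U)\leq-b-c.
\end{equation}
Furthermore,
\begin{equation}
\label{exchange}
\text{no subsequence disjoint from $U$ and containing a copy of $-c$ has sum $u$.}
\end{equation}
Indeed, if $V\cdot(-c)$ were such a subsequence, then $(U\setminus\{u\})V$ would be a non-empty proper zero-sum subsequence of $S$.

We take $W=\itv{-b}{N-b-1}$. No integer is blocked, and $W$ contains the integers \eqref{W0} because $b+d\leq2m<N$.
List the positive elements of $S$ as $a_1,\dots,a_p$ in such a way that those of $Y$ are $a_1,\dots,a_h$ and those of $Y\cup U$ are $a_1,\dots,a_{h'}$.

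We first define $P_1$, $J_1$ and an index $k\geq h$ such that the positive elements of $P_1J_1$ are $a_1,\dots,a_k$.
\smallskip

\noindent\underline{Case a}. If $Y$ contains a second copy $z'$ of $-c$, let $P_1=Y\setminus\{z,z'\}$, $J_1=\emptyset$ and $k=h$.
The integers \eqref{W1} are $2c-b$, $2c-2b$ and $c-2b$, which lie in $W$ since $b<c$ and $2c<N$.
As $P_1\subsetneq Y$, we have $y\notin\Sigma(P_1)$.
\smallskip

\noindent\underline{Case b}. Otherwise $Y=a_1\cdots a_h\cdot z$.
Apply Lemma \ref{cut}, with $(b,c)$ in place of $(c,d)$, to the sums $a_1+\dots+a_j$ for $h\leq j\leq p$.
This is allowed since the first is $c-b$ and the last is at least $b+c$.
With the resulting indices, let $P_1=a_1\cdots a_i$, $J_1=a_{i+1}\cdots a_{i'}$ and $k=i'$.
Then the integers \eqref{W1} lie in $W$, and $y\notin\Sigma(P_1)$ because $P_1$ has no negative element.
The last part of Lemma \ref{cut} also shows that
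\begin{equation}
\label{jump}
\sigma(P_1J_1z)\in W\quad\text{and}\quad\sigma(J_1)>N-b-c>c-b\qquad\text{if } J_1\neq\emptyset.
\end{equation}
\smallskip

We now treat both cases together.
Let $C$ consist of the copies of $-c$ outside $P_1z$, and let $B$ consist of the negative elements of $S$ other than $y$, $u$ and the copies of $-c$. Consider the integers
$$
x_j=\sigma(G_1Ba_{k+1}\cdots a_j),\qquad\max(k,h')\leq j\leq p.
$$
The last one satisfies $x_p-c-d=-\sigma(C)\geq w_-$.
If $k\geq h'$, the first one is at most $\sigma(G_1)\leq w_+$.
If $k<h'$, the sequence $G_1Ba_{k+1}\cdots a_{h'}$ is obtained from $Y\cup U$ by deleting $u$ and at most two copies of $-c$, and by adding negative elements only.
By \eqref{union}, the first integer is then at most $c+d-b\leq w_+$.
So Lemma \ref{cut} provides new indices $i'\geq i\geq\max(k,h')$, and we complete \eqref{partition} by
$$
P_2=Ba_{k+1}\cdots a_i,\qquad J_2=a_{i+1}\cdots a_{i'},\qquad P_3=Ca_{i'+1}\cdots a_p.
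$$
The integers \eqref{W2} lie in $W$, and so do $x_i-d=\sigma(G_1P_2u)$ and $x_{i'}-d=\sigma(G_1P_2J_2u)$.

The sequence $yP_2J_2u$ is disjoint from $Y$ and contains no copy of $-c$.
The sequence $zJ_2P_3$ is disjoint from $U$ and all its negative elements equal $-c$.
By \eqref{maximal} and \eqref{exchange},
\begin{equation}
\label{notsums}
z\notin\Sigma(yP_2J_2u)\quad\text{and}\quad u\notin\Sigma(zJ_2P_3).
\end{equation}
In particular, Lemma \ref{three} applies and gives $|E\cap W|\geq2|S|-3-|J_1|-|J_2|$.
It is therefore enough to find $1+|J_1|+|J_2|$ elements in $W\setminus E$.

Let $H$ be $G_1P_2u$ or $G_1P_2J_2u$; this gives $1+|J_2|$ distinct integers $\sigma(H)$ in $W$.
By \eqref{nested}, $\sigma(H)\notin E_1$.
An equality $\sigma(H)=\sigma(G_1V)$ with $V\subseteq P_2z$ contradicts \eqref{nested} if $z\notin V$, and gives $z\in\Sigma(P_2J_2u)$ if $z\in V$.
An equality $\sigma(H)=\sigma(G_2V)$ with $V\subseteq P_3u$ contradicts \eqref{nested} if $u\in V$, and gives $u\in\Sigma(zJ_2P_3)$ if $u\notin V$.
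By \eqref{notsums}, we conclude that $\sigma(H)\notin E$.

If $J_1\neq\emptyset$, we need one more element.
We are then in Case b, and $L=P_1J_1z$ has its sum in $W$ by \eqref{jump}.
This sum is not in $\Sigma(P_1)$, by \eqref{nested}.
It exceeds $\sigma(P_1)-b$, the largest element of $y+\Sigma(P_1)$, by \eqref{jump}. Thus $\sigma(L)\notin E_1$.
Finally, each element of $E_2\cup E_3$, and each $\sigma(H)$, is the sum of a subsequence $T\supseteq G_1$ which either contains $z$ or is contained in $G_1P_2J_2u$.
In the first situation $L\subsetneq T$, so $\sigma(L)\neq\sigma(T)$.
In the second, $\sigma(L)=\sigma(T)$ would give $z\in\Sigma(yP_2J_2u)$, contrary to \eqref{notsums}.

Hence $2|S|-2\leq|W|=N$, and Proposition \ref{key} is proved. \qed

\section{Proof of Theorem \ref{structure}}
\label{secstructure}

We begin with a criterion for statement i). As usual, $\{x\}$ is the fractional part of $x$.

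\begin{lemma}
\label{planar}
Let $S=s_1\cdots s_n$ be a zero-sum sequence over $\itv{-m}{M}$ with $n>N/2$.
Suppose that, for some real $\alpha$, the numbers $\{\alpha s_i\}$ are all positive and add up to $1$.
Then $S$ satisfies statement i) of Theorem \ref{structure}.
\end{lemma}

\begin{proof}
The vectors $v_i=(s_i,-\lfloor\alpha s_i\rfloor)\in\ZZ^2$ add up to $(0,1)$ and lie in the open half-plane $\{(s,t):\alpha s+t>0\}$.
Their first coordinates are non-zero and take both signs.
So the cone they generate has two extreme rays, one on each side of the vertical axis.
Let $v=(a,k)$ and $v'=(-b,l)$, with $a,b>0$, be the shortest of the $v_i$ on these two rays.
Then $a$ and $-b$ are elements of $S$, and
$$
\delta=\det(v,v')=a(l-\alpha b)+b(k+\alpha a)>0.
$$
We have $\delta v_i=x_iv+y_iv'$, where $x_i=\det(v_i,v')$ and $y_i=\det(v,v_i)$ are non-negative integers, not both zero.
By linearity, $\sum x_i=b$ and $\sum y_i=a$.

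Since $a+b\leq N<2n$, there is an $i$ with $x_i+y_i=1$. Then $v_i$ is $v/\delta$ or $v'/\delta$, and the choice of $v$ and $v'$ forces $\delta=1$.
Hence $\gcd(a,b)=1$ and $s_i=x_ia-y_ib$ for every $i$, which exhibits $S$ as a contraction of $a^b\cdot(-b)^a$.
\end{proof}

\subsection{The classification}

A sequence satisfying i) is minimal, being a contraction of a minimal zero-sum sequence.
If $S$ satisfies ii), reduction modulo $b$ shows that a zero-sum subsequence contains all the positive elements or none, so $S$ is minimal again.

Conversely, let $S$ be minimal with $|S|>N/2+1$.
Among the minimal zero-sum sequences over $\itv{-m}{M}$ of which $S$ is a contraction, choose one of maximal length, say $S^*$; this is possible by \eqref{basic}.
By Proposition \ref{key}, some negative element $-b$ of $S^*$ has no decomposition in $S^*$.

Suppose that $S^*$ has a negative element $-c\neq-b$.
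Replace it by the two elements $-b$ and $b-c$, which belong to $\itv{-m}{M}$.
By the choice of $S^*$, the new sequence splits into two non-empty zero-sum parts.
As $S^*$ is minimal, each part contains one of the two new elements.
So one part is $V\cdot(b-c)$, where $V$ is a non-empty subsequence of $S^*$ avoiding the replaced element.
But then $V\cdot(-c)$ is a decomposition of $-b$ in $S^*$, a contradiction. Therefore
$$
S^*=a_1\cdots a_p\cdot(-b)^q,\qquad a_1,\dots,a_p>0.
$$
The sequence $a_1\cdots a_p$ is a minimal zero-sum sequence modulo $b$, since a non-empty proper subsequence with sum $jb$ would have $0<j<q$ and could be completed by $j$ copies of $-b$.
\smallskip

\noindent\underline{Case a}. Assume that $a_1\cdots a_p$ has index one.
Let $k$ be such that the least positive residues $n_i$ of the $ka_i$ add up to $b$, and let $\alpha=k/b-\varepsilon$ with $\varepsilon>0$ small.
Then $\{\alpha a_i\}=n_i/b-\varepsilon a_i$ and $\{-\alpha b\}=\varepsilon b$.
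So the numbers $\{\alpha s\}$, for $s$ in $S^*$, are positive and add up to $1$.
This property passes to $S$, because their sum over any one block lies strictly between $0$ and $1$.
By Lemma \ref{planar}, $S$ satisfies i).
\smallskip

\noindent\underline{Case b}. Otherwise, Theorem \ref{SCY} gives $b\geq6$ and $p\leq\lfloor b/2\rfloor+1$.
Let $t_1,\dots,t_r$, with $r\leq p$, be the elements of $S$ whose block contains some $a_i$.
The other elements of $S$ are negative multiples of $b$, with total sum $-(t_1+\dots+t_r)$. Hence
\begin{equation}
\label{length}
|S|\leq r+\frac{t_1+\dots+t_r}{b}.
\end{equation}
If at most $b/2$ of the $t_i$ were positive, this would give $|S|\leq b/2+1+M/2\leq N/2+1$.
Thus $r=p=\lfloor b/2\rfloor+1$ and all the $t_i$ are positive.
Each of their blocks contains exactly one $a_i$, so $t_1\cdots t_p$ and $a_1\cdots a_p$ agree modulo $b$.
Lastly, if $-b$ were not an element of $S$, all negative elements would be at most $-2b$, and $|S|\leq p+pM/(2b)\leq b/2+1+M/3$, which is again too small.
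So $S$ satisfies ii).

\subsection{The length in case ii)}

Let $S$ satisfy ii), with positive elements $t_1,\dots,t_p$.
Then \eqref{length} holds with $r=p$, and $p/b\leq2/3$ gives $|S|\leq\frac23(M+b)\leq\frac23N$.

Suppose that $|S|\geq M+1$, and put $g=M-b\geq1$. By \eqref{length},
$$
0\leq\Delta:=\sum_{i=1}^p(M-t_i)\leq pM-b(M+1-p)=
\begin{cases}
-(b-1)g/2&\text{if $b$ is odd},\\
2-(b-2)(g-2)/2&\text{if $b$ is even}.
\end{cases}
$$
So $b$ is even and $p=b/2+1<b$.

If $g\geq3$, then $\Delta=0$ and the $t_i$ are all equal.
But the length of a constant minimal zero-sum sequence modulo $b$ divides $b$, and $p$ does not.

If $g=2$, then $\Delta\leq2$. As $b$ divides no $t_i$, each $t_i-b$ is $1$ or $2$.
Their sum is a multiple of $b$ not exceeding $b+2$, so it equals $b$ and the index is one.

If $g=1$, then $\Delta\leq p$.
The integers $t_i-b$ are non-zero and at most $1$. Their sum $p-\Delta$ is a multiple of $b$, hence is $0$.
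One of them is therefore some $-j<0$, and at least $j$ others equal $1$.
By minimality modulo $b$, they form the sequence $1^j\cdot(-j)$, which has index one.

Each possibility contradicts ii). Thus $|S|\leq M$, which completes the proof of Theorem \ref{structure}. \qed

\section{Proving Theorem \ref{main}}
\label{secmain}

The function $\tau$ is non-decreasing in each variable.
Shrinking the interval and replacing $X$ by $-X$ if necessary, we may assume that $-m$ and $M$ belong to $X$, still with $m\leq M$.
Let $S$ be a minimal zero-sum sequence over $X$ with $|S|=\DD(X)>\tau(m,M)$.

It suffices to show that $S$ satisfies statement i) of Theorem \ref{structure}.
Indeed, we then have
$$
|S|\leq a+b\leq\chi(X)\leq\DD(X)=|S|,
$$
so that $\DD(X)=\chi(X)$ and $S=a^b\cdot(-b)^a$. Conversely, each sequence listed in Theorem \ref{main} is a minimal zero-sum sequence of length $\chi(X)$.
\smallskip

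\noindent\underline{Case a}: $m=M$. Here $\tau(m,M)=M$. If $M=1$, then $S=1\cdot(-1)$.
Otherwise $|S|\geq M+1\geq3$, so $S$ or $-S$ is a sequence over $\itv{-(M-1)}{M}$.
Theorem \ref{structure} applies to it, and ii) is excluded by $|S|>M$.
\smallskip

\noindent\underline{Case b}: $m<M$ and $|S|\leq N/2+1$.
Then $|S|$ exceeds neither the first nor the third term in $\tau$, so $3N/5<|S|\leq N/2+1$. This forces $N\leq8$.
Also $\gcd(m,M)>1$, since otherwise $|S|\geq\chi(X)=N>N/2+1$.
Hence $m=2$ and $M\in\{4,6\}$. Moreover $-1\notin X$, since otherwise $|S|\geq M+1$.
So $S$ consists of copies of $-2$ together with either one even positive element or two odd positive elements $a'\leq a$.
The first option gives $|S|\leq N/2$, which is too small.
In the second, $|S|=2+(a+a')/2\leq a+2\leq\chi(X)\leq|S|$, so $a'=a$ and $S=a^2\cdot(-2)^a$.
\smallskip

\noindent\underline{Case c}: $m<M$ and $|S|>N/2+1$.
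By Theorem \ref{structure}, we only have to exclude ii). Assume that it holds.
Then $|S|\leq M$ and, with $p=\lfloor b/2\rfloor+1$, inequality \eqref{length} reads
\begin{equation}
\label{last}
b\,|S|\leq\sum_{i=1}^p(t_i+b).
\end{equation}
We claim that $|S|\leq\frac35(M+b)$. If $b\notin\{6,8\}$, this follows from $p/b\leq3/5$.

If $b\in\{6,8\}$, then some $t_i$ is coprime to $b$.
Otherwise all the $t_i$ would be even: this is clear for $b=8$, while for $b=6$ the odd ones would be congruent to $3$ and even in number, hence absent by minimality.
They would then form a minimal zero-sum sequence of length $b/2+1$ in a group of order $b/2$, which is impossible.
For this $t_i$ we have $t_i+b\leq\chi(X)\leq|S|$, because $t_i$ and $-b$ belong to $X$.
So \eqref{last} gives $(b-1)|S|\leq\frac b2(M+b)$, and the claim follows.

In particular $|S|\leq3N/5$, and $|S|\leq3M/5+6$ if $b\leq10$. If $b>10$, then \eqref{last} gives
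$$
|S|\leq\frac{M+b}{2}+1+\frac Mb=\frac{3M}{5}+6+\frac{(b-10)(5b-M)}{10b}.
$$
This is at most $N/2+6$ when $M\leq5b$, and at most $3M/5+6$ when $M\geq5b$.
Thus $|S|$ is bounded by each of the three terms defining $\tau(m,M)$, a contradiction. Theorem \ref{main} is proved. \qed

\end{document}
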